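\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\newtheorem{step}{Summary of Step}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyl}{\mathcal{C}}
\newcommand{\Eq}{\mathcal{E}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\dotp}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Global phase locking of delay-coupled oscillators\\ up to a sharp critical delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

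\begin{document}

\maketitle

\begin{abstract}
Long interaction delays give weakly coupled oscillators many coexisting rhythms, which a flow on a torus of phases no longer describes.
We prove that two identical limit-cycle oscillators with generic coupling of small strength~$\eps$ nevertheless synchronize globally.
For all delays up to a constant multiple of~$\eps^{-2}$, every solution that starts in a given compact part of the basin of the limit cycle converges to a single phase-locked periodic orbit.
The proof combines exact phase equations, valid for every delay, with a Lyapunov functional.
The scale~$\eps^{-2}$ is optimal.
For Stuart--Landau oscillators with linear growth rate~$\alpha$ we find the critical delay to leading order: it is $\alpha\eps^{-2}$ for a coupled pair and $4.603\ldots\alpha\eps^{-2}$ for one oscillator with delayed feedback, whatever the shear and the coupling angle.
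For rings of three or more oscillators the corresponding constant is zero.
\end{abstract}

\section{Introduction}

A signal between two oscillating units, such as two distant lasers, can take many oscillation periods to arrive.
The basic model for this situation is the delay differential equation (DDE)
\begin{equation}\label{eq:pair}
\begin{aligned}
\dot x_1(t)&=F(x_1(t))+\eps G(x_1(t),x_2(t-\tau)),\\
\dot x_2(t)&=F(x_2(t))+\eps G(x_2(t),x_1(t-\tau))
\end{aligned}
\end{equation}
for states $x_1,x_2\in\R^n$.
Here $\dot x=F(x)$ has an exponentially stable limit cycle~$\Gamma$ of frequency~$\omega$, the coupling strength $\eps>0$ is small, and $\tau>0$ is the delay.
Solutions with $x_1=x_2$ describe one oscillator with delayed feedback.

The first question about~\eqref{eq:pair} is whether the units synchronize.
We call a periodic solution \emph{phase-locked} if each component stays close to~$\Gamma$ and goes around it once per period.
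We say that a solution \emph{locks} if its history segments converge to the orbit of one phase-locked solution.
For fixed~$\tau$ and small~$\eps$, the question can be studied on an invariant torus.
Bick, Rink and de Wolff~\cite{BRW}, building on~\cite{GNR}, compute the flow on this torus to arbitrary order and use it to explain bistability between in-phase and anti-phase synchrony.
The coefficients of their expansion grow with~$\tau$, and the approximation deteriorates as $\eps\tau$ increases~\cite{WCKBR}.
When $\eps\tau$ is of order one, the leading-order description is instead the phase model with delay
\begin{equation}\label{eq:first}
\dot\phi_1=\omega+\eps H(\phi_2(t-\tau)-\phi_1),\qquad
\dot\phi_2=\omega+\eps H(\phi_1(t-\tau)-\phi_2),
\end{equation}
where $H$ is the phase interaction function~\cite{Izh}.
The locked states of~\eqref{eq:first} and their linear stability are well understood~\cite{SW,ES,AC}.
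But this does not tell us where an arbitrary solution of~\eqref{eq:pair} goes.
The model is infinite-dimensional, and it neglects terms that act for infinite time.

Here we determine the long-time behavior of the unreduced system, for delays far longer than~$1/\eps$.
Our main result is the following theorem.
Hypothesis~\ref{hyp:cycle} below is the stability of~$\Gamma$, and Hypothesis~\ref{hyp:morse} is the generic condition that $H$ is a Morse function with distinct critical values.

\begin{theorem}\label{thm:main}
Assume Hypotheses~\ref{hyp:cycle} and~\ref{hyp:morse}, and let $K$ be a compact subset of the basin of attraction of~$\Gamma$.
There are $\eps_0,\sigma_0>0$ such that for
\[
0<\eps<\eps_0,\qquad 0<\tau\le\sigma_0\,\eps^{-2},
\]
every solution of~\eqref{eq:pair} whose components have initial histories with values in~$K$ locks.
Without Hypothesis~\ref{hyp:morse}, the same holds for $0<\tau\le M/\eps$, where $M$ is arbitrary and $\eps_0$ depends on~$M$.
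\end{theorem}

In this range there is thus no chaos, no quasi-periodic motion and no persistent phase slipping, although the number of coexisting stable orbits can be of order~$1/\eps$.
The exponent $-2$ cannot be improved, and for the standard example we find the optimal constant.
Consider a ring of $m$ Stuart--Landau oscillators
\begin{equation}\label{eq:ring}
\dot z_j=(\alpha+i\beta)z_j+(\gamma+i\delta)|z_j|^2z_j+\eps e^{i\rho}\big(z_{j-1}(t-\tau)-z_j\big),\qquad j\in\Z/m\Z,
\end{equation}
with $\alpha>0>\gamma$ and $\omega:=\beta-\alpha\delta/\gamma\neq0$.
The case $m=2$ is the system studied in~\cite{BRW}.
Define
\[
\sigma_1=\frac{\alpha}{\max_{\vartheta>0}(-\sin\vartheta/\vartheta)}=4.603\ldots\alpha,\qquad
\sigma_2=\alpha,\qquad
\sigma_m=0\quad(m\ge3).
\]

\begin{theorem}\label{thm:sl}
Fix $\alpha,\beta,\gamma,\delta$ and $\rho$.
\begin{enumerate}
\item[(i)] Let $m\in\{1,2\}$, $0<\sigma<\sigma_m$, and let $K\subset\C\setminus\{0\}$ be compact.
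For all sufficiently small~$\eps$ and all $0<\tau\le\sigma\eps^{-2}$, every solution of~\eqref{eq:ring} with initial histories in~$K$ locks.
\item[(ii)] Let $m\ge1$, $\sigma>\sigma_m$ and $\eta>0$.
For every sufficiently small~$\eps$ there is a delay with $|\eps^2\tau-\sigma|<\eta$ for which~\eqref{eq:ring} has a solution that does not lock, and whose components stay within $O(\eps)$ of the limit cycle.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:main} in four steps in Section~\ref{sec:method}.
First, we construct the waveform and frequency of an oscillator that receives its input at a prescribed phase lag.
Second, we derive exact phase equations whose remainder is controlled by the rate of change of the lags.
Third, we show that the higher-order terms of these equations have a potential, up to an error that vanishes at locked states.
Fourth, we combine this potential with an energy identity to obtain convergence.
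We then prove Theorem~\ref{thm:sl} (Section~\ref{sec:sl}) and count stable locked orbits of the unreduced system (Section~\ref{sec:multi}).

Several ingredients have precedents.
First, our waveform equation is a conjugacy equation in the spirit of~\cite{GNR,BRW}, but with the lags as independent variables, so that it does not contain~$\tau$.
Second, for one oscillator the lag in~\eqref{eq:first} satisfies an equation of Cooke--Yorke type~\cite{CY}.
Our energy identity is a two-component version of the Lyapunov arguments for such scalar renewal equations~\cite{Lon}; see~\cite{LRS} for related criteria for pendulum-like systems.
Third, the first-order part of our potential was used in~\cite{DJK} as an approximation to describe noise-induced switching.
The growth of the number of periodic orbits with the delay~\cite{YP} and modulational instabilities at long delay~\cite{WY} are also known phenomena.
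Closest to our setting is the work of Al-Darabsah and Campbell~\cite{AC}, who show that the locked states of~\eqref{eq:first} have no nonzero imaginary eigenvalues.
We know of no earlier global convergence theorem for~\eqref{eq:pair} at long delay.

\section{Phase locking for two delay-coupled oscillators}\label{sec:method}

We write $\T=\R/2\pi\Z$ and make the following assumption throughout.

\begin{hyp}\label{hyp:cycle}
The maps $F$ and $G$ are $C^\infty$.
The equation $\dot x=F(x)$ has a solution $\Gamma(\omega t)$, where $\omega>0$ and $\Gamma$ has minimal period~$2\pi$.
Its trivial Floquet multiplier is algebraically simple, and all others lie strictly inside the unit circle.
\end{hyp}

Let $Z$ be the $2\pi$-periodic solution of $\omega Z'=-F'(\Gamma)^{\mathsf T}Z$ with $\dotp{Z,\Gamma'}=1$, and set
\[
H(a)=\frac1{2\pi}\int_0^{2\pi}\dotp{Z(\phi),G(\Gamma(\phi),\Gamma(\phi+a))}\,d\phi .
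\]

\begin{hyp}\label{hyp:morse}
The critical points of $H:\T\to\R$ are nondegenerate, and $H$ takes different values at different critical points.
\end{hyp}

Since $G\mapsto H$ is a continuous linear map onto $C^\infty(\T)$, this holds for an open and dense set of couplings.

For $j\in\{1,2\}$ we always put $k=3-j$, and we write $w^\tau(t)=w(t-\tau)$.
Constants called~$C$, and those implicit in $O(\cdot)$, are independent of $\eps$, $\tau$ and the solution.
Constants called~$C_*$ may depend on $\eps$ and~$\tau$, but not on time.
We decrease $\eps_0$ finitely many times without comment.

\subsection{Step 1: Construction of locked waveforms}

\begin{step}[cf.~Lemmas~\ref{lem:profile} and~\ref{lem:orbit}]
We find the waveform $X(\cdot,a,b)$ and frequency $g(a,b)$ of an oscillator that receives its input at lag~$a$ while its partner receives its input at lag~$b$.
Locked orbits then arise from two scalar equations for $(a,b)$.
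\end{step}

\begin{lemma}\label{lem:profile}
For small $\eps$ there are locally unique $X\in C^4(\T^3,\R^n)$ and $g\in C^4(\T^2)$, depending smoothly on~$\eps$, such that
\begin{equation}\label{eq:profile}
g(a,b)\,\partial_\phi X(\phi,a,b)=F(X(\phi,a,b))+\eps G\big(X(\phi,a,b),X(\phi+a,b,a)\big)
\end{equation}
and $\int_0^{2\pi}\dotp{Z,X-\Gamma}\,d\phi=0$.
They have the form
\begin{equation}\label{eq:expand}
X=\Gamma(\phi)+\eps X^{(1)}(\phi,a)+O(\eps^2),\qquad g=\omega+\eps H(a)+\eps^2h(a,b),
\end{equation}
with $h=H^{(2)}+O(\eps)$ and with remainders measured in~$C^4$.
Up to a function of $a$ alone,
\begin{equation}\label{eq:H2}
H^{(2)}(a,b)=\frac1{2\pi}\int_0^{2\pi}\dotp{Z(\phi),D_2G(\Gamma(\phi),\Gamma(\phi+a))X^{(1)}(\phi+a,b)}\,d\phi .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the Banach space of $\xi\in C^4(\T^3,\R^n)$ with $\partial_\phi\xi\in C^4$ and $\int\dotp{Z,\xi}\,d\phi=0$ for all $(a,b)$.
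The substitution $(\phi,a,b)\mapsto(\phi+a,b,a)$ is a bounded linear operator on~$C^4$.
So~\eqref{eq:profile} defines a smooth map of $(X-\Gamma,g,\eps)\in\mathcal Y\times C^4(\T^2)\times\R$ into $C^4(\T^3,\R^n)$.
It vanishes at $(0,\omega,0)$, where its derivative in the first two variables is
\[
(\xi,\hat g)\mapsto\omega\partial_\phi\xi-F'(\Gamma)\xi+\hat g\,\Gamma' .
\]
For fixed $(a,b)$ this map is invertible by the Fredholm alternative, and the inverse gains one derivative in~$\phi$.
The inverse does not depend on $(a,b)$, so it commutes with $\partial_a$ and $\partial_b$.
Hence the derivative is an isomorphism, and the implicit function theorem applies.

The terms of order $\eps$ give
\begin{equation}\label{eq:X1}
\omega\partial_\phi X^{(1)}-F'(\Gamma)X^{(1)}+g^{(1)}\Gamma'=G(\Gamma(\phi),\Gamma(\phi+a)).
\end{equation}
Thus $X^{(1)}$ does not depend on~$b$.
Pairing with $Z$ and averaging gives $g^{(1)}=H(a)$.
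The same operation at order $\eps^2$ gives~\eqref{eq:H2}.
\end{proof}

In particular, $\partial_aX$ and $\partial_ag$ are $O(\eps)$, whereas $\partial_bX$ and $\partial_bg$ are $O(\eps^2)$.
Pairs of lags $u=(u_1,u_2)$ will live on the cylinder $\cyl=\R^2/\Z(2\pi,-2\pi)$.
On $\cyl$ we define
\[
\Xi_j(u)=u_1+u_2+2\tau g(u_j,u_k),\qquad
\Lambda(u)=\frac{|\Xi_1(u)|+|\Xi_2(u)|}{1+\eps\tau},\qquad
\Eq=\{\Lambda=0\}.
\]

\begin{lemma}\label{lem:orbit}
Let $(a,b)\in\Eq$ and $\Omega=g(a,b)$. Then
\[
x_1(t)=X(\Omega t,a,b),\qquad x_2(t)=X(\Omega t+a+\Omega\tau,b,a)
\]
is a phase-locked solution of~\eqref{eq:pair}. We denote its orbit by $\mathcal O(a,b)$.
\end{lemma}

\begin{proof}
We have $g(b,a)=\Omega$ and $a+b=-2\Omega\tau$.
The phases $\phi_1=\Omega t$ and $\phi_2=\Omega t+a+\Omega\tau$ therefore satisfy $\phi_2^\tau=\phi_1+a$ and $\phi_1^\tau=\phi_2+b$.
So~\eqref{eq:pair} follows from~\eqref{eq:profile}.
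\end{proof}

\subsection{Step 2: Derivation of exact phase equations}

\begin{step}[cf.~Proposition~\ref{prop:reduction}]
We attach phases to an arbitrary solution.
They obey an equation with right hand side~$g$, up to a remainder that is smaller in $L^2$ than the velocity of the lags by a factor $C(\eps+\eps^3\tau)$.
\end{step}

By the converse Lyapunov theorem~\cite{Wil}, there is a smooth proper function on the basin of~$\Gamma$ that vanishes on~$\Gamma$, is positive elsewhere, and has negative derivative along~$F$ off~$\Gamma$.
Let $K'$ be a sublevel set that contains $K$ and a neighborhood of~$\Gamma$.
While both components remain in~$K'$, the coupling terms are $O(\eps)$, whatever the delay.
So for any $r>0$ and all sufficiently small~$\eps$, solutions with initial histories in~$K$ stay in~$K'$, and their components eventually stay within distance~$r$ of~$\Gamma$.
We fix such a solution and shift time so that this happens for $t\ge0$.

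Choose initial phases $\phi_j\in C^1([-2\tau,0])$ with $|\dot\phi_j|\le2\omega$ and $|x_j(0)-\Gamma(\phi_j(0))|\le r$.
For $t\ge0$ we \emph{define} the phases by the DDE
\begin{equation}\label{eq:phase}
\dot\phi_j=g(p_j)+r_j,\qquad r_j=\dotp{Z(\phi_j),y_j},\qquad y_j=x_j-X(\phi_j,p_j),
\end{equation}
where
\[
u_j=\phi_k^\tau-\phi_j,\qquad p_j=(u_j,u_k^\tau).
\]
The right hand side is bounded, so the phases exist for all time, and $\dot\phi_j$ and $\dot u_j$ are bounded by~$C$.
Since
\begin{equation}\label{eq:sum}
u_1(t)+u_2(t)=-\int_{t-\tau}^t(\dot\phi_1+\dot\phi_2),
\end{equation}
the curve $u(t)$ stays in a compact part of~$\cyl$.
For $t\ge3\tau$ we measure the recent motion by
\[
\ell(t)=\int_{t-3\tau}^t(|\dot u|+|y|),\qquad D(t)=\int_{t-3\tau}^t(|\dot u|^2+|y|^2).
\]
Then $\ell^2\le6\tau D$. We also use the elementary inequality
\begin{equation}\label{eq:window}
\int_s^t\Big(\int_{t'-L}^{t'}|w|\Big)^2dt'\le L^2\int_{s-L}^t|w|^2 .
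\end{equation}

\begin{prop}\label{prop:reduction}
If $r$ and $\eps_0$ are sufficiently small, then for every $\tau>0$ and all $3\tau\le s\le t$,
\begin{equation}\label{eq:y}
\int_s^t|y|^2\le C(\eps+\eps^3\tau)^2\int_s^t|\dot u|^2+C_*D(s).
\end{equation}
If $\eps^3\tau\le1$, then also
\begin{equation}\label{eq:ell}
\int_s^t\ell^2\le C\tau^2\int_s^t|\dot u|^2+C_*D(s).
\end{equation}
\end{prop}

\begin{proof}
Write $X_j=X(\phi_j,p_j)$.
Using~\eqref{eq:profile} and $\phi_j+u_j=\phi_k^\tau$, we find
\[
\dot y_j=F(x_j)-F(X_j)-r_j\,\partial_\phi X(\phi_j,p_j)+\eps b_j,
\]
where
\[
b_j=G(x_j,x_k^\tau)-G\big(X_j,X(\phi_k^\tau,u_k^\tau,u_j)\big)-\eps^{-1}\partial_{(a,b)}X(\phi_j,p_j)\,\dot p_j .
\]
Thus $|b_j|\le C$ for all $t\ge0$, and
\[
\dot y_j=A(\phi_j)y_j+O\big((\eps+|y_j|)|y_j|\big)+\eps b_j,\qquad A=F'(\Gamma)-\Gamma'Z^{\mathsf T}.
\]

The linear system $\dot y=A(\omega t)y$ is exponentially stable.
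Indeed, along its solutions $\frac d{dt}\dotp{Z,y}=-\dotp{Z,y}$.
On the invariant subbundle $\dotp{Z,y}=0$ it is the variational equation of~$\Gamma$, with only the nontrivial multipliers.
Hence there is a smooth, periodic, positive definite matrix $Q(\phi)$ with $\omega Q'+A^{\mathsf T}Q+QA=-I$.
Put $N_j=\dotp{y_j,Q(\phi_j)y_j}$.
Since $\dot\phi_j=\omega+O(\eps+|y_j|)$, there is $r'>0$ such that
\begin{equation}\label{eq:N}
\dot N_j\le-\tfrac12|y_j|^2+C\eps^2|b_j|^2
\end{equation}
as long as $|y_j|\le r'$.
We have $|y_j(0)|\le r+C\eps$ and $|b_j|\le C$.
So for small $r$ and~$\eps$, the bound $|y_j|\le r'$, and with it~\eqref{eq:N}, holds for all $t\ge0$.

For $t\ge\tau$ we have $x_k^\tau=X(\phi_k^\tau,u_k^\tau,u_j^{2\tau})+y_k^\tau$.
As $\partial_bX=O(\eps^2)$, this gives the better bound
\[
|b_j|\le C\Big(|y_j|+|y_k^\tau|+|\dot u_j|+|\dot u_k^\tau|+\eps^2\int_{t-2\tau}^t|\dot u_j|\Big).
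\]
Insert it in~\eqref{eq:N}, sum over~$j$, integrate, and use~\eqref{eq:window}:
\[
\int_s^t|y|^2\le2(N_1+N_2)(s)+C\eps^2\int_{s-\tau}^t|y|^2+C\eps^2(1+\eps^4\tau^2)\int_{s-2\tau}^t|\dot u|^2 .
\]
Integrating~\eqref{eq:N} from $s'$ to~$s$ and averaging over $s'\in[s-\tau,s]$ shows that $N_j(s)\le C_*D(s)$.
This proves~\eqref{eq:y}.
Finally, \eqref{eq:ell} follows from~\eqref{eq:y} and~\eqref{eq:window}.
\end{proof}

\subsection{Step 3: Construction of a potential}

\begin{step}[cf.~Lemmas~\ref{lem:defect} and~\ref{lem:potential}]
Slowly moving lags have a small defect~$\Lambda$.
Every one-form that is symmetric under exchange of the oscillators is exact up to an error bounded by~$\Lambda$, uniformly in the delay.
\end{step}

\begin{lemma}\label{lem:defect}
For $t\ge3\tau$ we have $\Lambda(u(t))\le C\ell(t)$.
\end{lemma}

\begin{proof}
The definition of the lags gives
\[
u_j(t)+u_k(t-\tau)=-\int_{t-2\tau}^t\dot\phi_j=-\int_{t-2\tau}^t\big(g(p_j)+r_j\big).
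\]
On $[t-2\tau,t]$, the point $p_j$ is within $2\ell(t)$ of $(u_j(t),u_k(t))$.
Since $|\nabla g|\le C\eps$, we obtain $|\Xi_j(u(t))|\le C(1+\eps\tau)\ell(t)$.
\end{proof}

For a function $q$ on~$\T^2$ define the one-form
\[
\varpi_q=q(u_1,u_2)\,du_1+q(u_2,u_1)\,du_2 .
\]
We will also use the frequency mismatch
\[
\Delta(a,b)=\eps^{-1}\big(g(a,b)-g(b,a)\big)=H(a)-H(b)+\eps\big(h(a,b)-h(b,a)\big).
\]

\begin{lemma}\label{lem:potential}
Assume Hypothesis~\ref{hyp:morse}.
For $0<\eps<\eps_0$, every $\tau>0$ and every $q\in C^2(\T^2)$, there is $W\in C^1(\cyl)$ with
\[
|dW-\varpi_q|\le C\|q\|_{C^2}\,\Lambda\qquad\text{on }\cyl .
\]
Without Hypothesis~\ref{hyp:morse}, this holds for $\eps\tau\le M$, with $C$ and $\eps_0$ depending on~$M$.
\end{lemma}

\begin{proof}
We may assume $\|q\|_{C^2}=1$.
We use the following construction several times.
Let $(v,w)$ be linear coordinates, write $\varpi_q=\varpi_1\,dv+\varpi_2\,dw$, and let $w=\psi(v)$ be a $C^1$ graph.
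Define $W(v,w)$ by integrating $\varpi_q$ from a base point along the graph to $(v,\psi(v))$, and then along the segment to $(v,w)$.
Differentiation gives
\begin{equation}\label{eq:graph}
dW-\varpi_q=\Big(\int_{\psi(v)}^w(\partial_v\varpi_2-\partial_w\varpi_1)(v,w')\,dw'\Big)\,dv .
\end{equation}

\medskip\noindent\textsc{Case 1: $\eps\tau\le M$.}
For small $\eps$ we have $\partial_{u_2}\Xi_1=1+O(\eps^2\tau)\in[\frac12,\frac32]$.
So $\{\Xi_1=0\}$ is a graph $u_2=\psi(u_1)$ with $\psi(u_1+2\pi)=\psi(u_1)-2\pi$ and $|u_2-\psi(u_1)|\le2|\Xi_1|$.
The construction yields $W_1\in C^1(\R^2)$ with $|dW_1-\varpi_q|\le C|\Xi_1|$.
By~\eqref{eq:graph}, the form $dW_1$ is invariant under translation by $(2\pi,-2\pi)$, so this translation changes $W_1$ by a constant.
Exchanging $u_1$ and $u_2$ reverses the translation, preserves $\varpi_q$, and exchanges $\Xi_1$ and~$\Xi_2$.
Hence
\[
W(u_1,u_2)=\tfrac12\big(W_1(u_1,u_2)+W_1(u_2,u_1)\big)
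\]
is a function on~$\cyl$, and $|dW-\varpi_q|\le C(|\Xi_1|+|\Xi_2|)\le C(1+M)\Lambda$.

\medskip\noindent\textsc{Case 2: $\eps\tau\ge M$, with $M\ge1$ to be chosen.}
We first claim that every $(a_0,b_0)\in\T^2$ has a neighborhood on which, for all small~$\eps$, there is a \emph{local potential} $W_{\rm loc}$ with
\begin{equation}\label{eq:local}
\|W_{\rm loc}\|_{C^1}\le C,\qquad|dW_{\rm loc}-\varpi_q|\le C|\Delta| .
\end{equation}
If $H(a_0)\ne H(b_0)$, take $W_{\rm loc}=0$.
If $H(a_0)=H(b_0)$ and one of $H'(a_0),H'(b_0)$ is nonzero, then $\{\Delta=0\}$ is locally a graph $w=\psi(v)$ over one of the coordinate axes.
Its slope is bounded and $|w-\psi(v)|\le C|\Delta|$, so~\eqref{eq:graph} gives~\eqref{eq:local}.

In the remaining case, Hypothesis~\ref{hyp:morse} gives $a_0=b_0$ and $H''(a_0)\ne0$.
Use the local coordinates $v=(u_1-u_2)/2$ and $w=(u_1+u_2)/2$.
Since $\Delta$ is odd in~$v$, we can write $\Delta=v\tilde\Delta$.
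At $\eps=0$ we have $\tilde\Delta(0,w)=2H'(w)$.
So $\{\tilde\Delta=0\}$ is locally a graph $w=\psi(v)$ of bounded slope, with $|w-\psi(v)|\le C|\tilde\Delta|$.
The exterior derivative of $\varpi_q$ is $(\partial_2q(u_2,u_1)-\partial_2q(u_1,u_2))\,du_1\wedge du_2$, which is $O(|v|)$.
Hence~\eqref{eq:graph} is bounded by $C|v||\tilde\Delta|=C|\Delta|$.
This proves the claim.
By compactness there is $r_0\in(0,1)$ such that every set of diameter at most~$r_0$, in the maximum norm, lies in the domain of a local potential, with uniform constants.

To glue the local potentials, put
\[
\xi_j=\frac{\Xi_j}{2\eps\tau}=H(u_j)+\eps h(u_j,u_k)+\frac{u_1+u_2+2\omega\tau}{2\eps\tau}.
\]
Then $|\nabla\xi_j|\le C$, $\xi_1-\xi_2=\Delta$ and $|\xi_1|+|\xi_2|\le\Lambda$.
Let $\mathcal N=\{|\xi_1|<\eta,\ |\xi_2|<\eta\}\subset\R^2$.
Suppose a component of this open set has diameter greater than~$r_0$.
Then it contains a path of diameter exactly~$r_0$.
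Along this path one coordinate $u_j$ covers an interval of length~$r_0$, while $H(u_j)$ varies by at most $2\eta+C\eps+r_0/M$.
But $H$ is not constant on any interval, so its oscillation on intervals of length~$r_0$ has a positive lower bound.
We fix $\eta$ small and $M$ large, depending only on this bound.
Then, for small~$\eps$, all components of $\mathcal N$ have diameter at most~$r_0$.

Let $\chi$ be a smooth function with support in $(-1,1)$ and equal to~$1$ on $[-\frac12,\frac12]$.
On each component of $\mathcal N$ choose a local potential, the same one for components that agree in~$\cyl$, and set
\[
W=\chi(\xi_1/\eta)\,\chi(\xi_2/\eta)\,W_{\rm loc}.
\]
Set $W=0$ outside~$\mathcal N$. Then $W\in C^1(\cyl)$ and $|dW|\le C$.
Where $|\xi_1|,|\xi_2|\le\eta/2$, we have $|dW-\varpi_q|\le C|\Delta|\le C\Lambda$ by~\eqref{eq:local}.
Elsewhere $\Lambda\ge\eta/2$, so the same bound holds.
Together with Case~1 for this value of~$M$, this proves the lemma.
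\end{proof}

\subsection{Step 4: Convergence to a locked orbit}

\begin{step}[cf.~Lemma~\ref{lem:limit} and Proposition~\ref{prop:lyap}]
An energy identity dissipates $\frac12|\dot u|^2$, whereas the error of the potential has relative size $\eps^2\tau$.
If $\eps^2\tau$ is small, $\dot u$ is therefore square integrable.
A local argument then excludes drift along curves of locked orbits.
\end{step}

\begin{lemma}\label{lem:limit}
Suppose $\dot u\in L^2(0,\infty)$.
Then the set $L\subset\cyl$ of limit points of $u(t)$ is a nonempty, compact, connected subset of~$\Eq$.
The solution locks if $L$ is a point, or if the points of $\Eq$ yield only finitely many orbits.
\end{lemma}

\begin{proof}
By~\eqref{eq:y}, $y\in L^2$.
As $y$ is Lipschitz, $y(t)\to0$, and also $\ell(t)\to0$.
Lemma~\ref{lem:defect} gives $L\subset\Eq$.

Let $t_\nu\to\infty$ with $u(t_\nu)\to(a,b)$ and with $\phi_1(t_\nu)$ convergent in~$\T$.
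Uniformly on $[t_\nu-\tau,t_\nu]$, we then have $p_1\to(a,b)$, $p_2\to(b,a)$ and $\dot\phi_j\to\Omega=g(a,b)$.
Moreover, $\phi_2(t_\nu)-\phi_1(t_\nu)\to a+\Omega\tau$ in~$\T$.
So the history segments at $t_\nu$ converge to a point of $\mathcal O(a,b)$.
The limit set of the solution is therefore contained in $\bigcup_{u^*\in L}\mathcal O(u^*)$.
It is connected, and the lemma follows.
\end{proof}

Let $J(t)=\frac12\int_{t-\tau}^t(\dot\phi_1^2+\dot\phi_2^2)$.
Since $\dot u_j=\dot\phi_k^\tau-\dot\phi_j$, completing the square gives the \textbf{energy identity}
\begin{equation}\label{eq:energy}
\dot J+\sum_j\dot\phi_j\dot u_j
=\sum_j\Big(\dot\phi_j\dot\phi_k^\tau-\tfrac12\dot\phi_j^2-\tfrac12(\dot\phi_k^\tau)^2\Big)
=-\tfrac12|\dot u|^2 .
\end{equation}
Take $W$ from Lemma~\ref{lem:potential} with $q=h$, and define on~$\cyl$
\[
\Phi(u)=\sum_j\int_0^{u_j}\big(\omega+\eps H(a)\big)\,da+\eps^2W(u),\qquad
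P(u)=\frac{(u_1+u_2)^2}{4\tau}+\Phi(u).
\]
Then
\begin{equation}\label{eq:gradP}
\partial_j\Phi=g(u_j,u_k)+O(\eps^2\Lambda),\qquad
\partial_jP=\frac{\Xi_j}{2\tau}+O(\eps^2\Lambda).
\end{equation}
Our Lyapunov functional is $V(t)=J(t)+\Phi(u(t))$.

\begin{prop}\label{prop:lyap}
There is $\sigma_0>0$ such that for $\eps^2\tau\le\sigma_0$ and $3\tau\le s\le t$,
\begin{gather}
\int_s^t(|\dot u|^2+|y|^2)\le16\big(V(s)-V(t)\big)+C_*D(s),\label{eq:lyap}\\
0\le V(t)-P(u(t))\le C_*D(t).\label{eq:VP}
\end{gather}
\end{prop}

\begin{proof}
By~\eqref{eq:phase}, \eqref{eq:gradP} and Lemma~\ref{lem:defect},
\[
\dot\phi_j-\partial_j\Phi(u)=r_j+\eps^2\big(h(u_j,u_k^\tau)-h(u_j,u_k)\big)+O(\eps^2\Lambda)=O(|y|+\eps^2\ell).
\]
So~\eqref{eq:energy} gives
\[
\dot V=-\tfrac12|\dot u|^2-\sum_j(\dot\phi_j-\partial_j\Phi)\dot u_j\le-\tfrac14|\dot u|^2+C(|y|^2+\eps^4\ell^2).
\]
Integrating and using Proposition~\ref{prop:reduction}, we obtain
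\[
\Big(\tfrac14-C(\eps+\eps^3\tau)^2-C(\eps^2\tau)^2\Big)\int_s^t|\dot u|^2\le V(s)-V(t)+C_*D(s).
\]
For small $\eps_0$ and $\sigma_0$, the factor on the left is at least $\frac18$ and the factor $C(\eps+\eps^3\tau)^2$ in~\eqref{eq:y} is at most~$1$.
This proves~\eqref{eq:lyap}.

Let $\bar v=-(u_1(t)+u_2(t))/2\tau$.
By~\eqref{eq:sum},
\[
V(t)-P(u(t))=\frac12\sum_j\int_{t-\tau}^t(\dot\phi_j(t')-\bar v)^2\,dt' .
\]
Here
\[
\dot\phi_j(t')-\bar v=r_j(t')+g(p_j(t'))-g(u_j(t),u_k(t))+\frac{\Xi_j(u(t))}{2\tau}
\]
is bounded in modulus by $C|y(t')|+C_*\ell(t)$.
This proves~\eqref{eq:VP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $V$ is bounded, so~\eqref{eq:lyap} gives $\dot u,y\in L^2$.
By Lemma~\ref{lem:limit} it remains to show that $L$ is a point.
We use an argument of \L ojasiewicz type; compare~\cite{HR}.

For small $\sigma_0$ we have $\partial_{u_2}\Xi_1\in[\frac12,\frac32]$, so $\{\Xi_1=0\}$ is a graph $u_2=\psi(u_1)$.
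Suppose $L$ is not a point.
Then it contains an open arc of this graph, and we pick $u^*$ on the arc.
Both $\Xi_1$ and $\Xi_2$ vanish on the arc.
By~\eqref{eq:gradP}, $P$ is constant there, and $|\nabla P|\le C_*|u_2-\psi(u_1)|$ near~$u^*$.
Hence $|P(u)-P(u^*)|\le C_*\Lambda(u)^2$ on a neighborhood $U$ of~$u^*$.
With~\eqref{eq:VP} and Lemma~\ref{lem:defect}, we get
\[
|V(s)-P(u^*)|\le C_*D(s)\qquad\text{whenever }u(s)\in U .
\]

Choose $t_\nu\to\infty$ with $u(t_\nu)\to u^*$, so that $V(t_\nu)\to P(u^*)$.
Put $\mathcal T(s)=\int_s^\infty(|\dot u|^2+|y|^2)$.
Letting $t=t_\nu\to\infty$ in~\eqref{eq:lyap} gives
\[
\mathcal T(s)\le C_*D(s)=C_*\big(\mathcal T(s-3\tau)-\mathcal T(s)\big)\qquad\text{whenever }u(s)\in U .
\]
That is, $\mathcal T(s)\le\lambda\mathcal T(s-3\tau)$ with a fixed $\lambda<1$.
If $u$ stays in $U$ on $[t_\nu,t]$, the Cauchy--Schwarz inequality on consecutive intervals of length $3\tau$ gives
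\[
\int_{t_\nu}^t|\dot u|\le\sum_{l\ge0}\big(3\tau\lambda^l\,\mathcal T(t_\nu)\big)^{1/2}.
\]
The right hand side is independent of~$t$ and tends to zero as $\nu\to\infty$.
So for large $\nu$ the curve never leaves~$U$ after time~$t_\nu$, and $u(t)\to u^*$.
This contradicts the assumption that $L$ is not a point.

Hypothesis~\ref{hyp:morse} was used only in Case~2 of Lemma~\ref{lem:potential}.
If $\eps\tau\le M$, then Case~1 suffices and $\eps^2\tau\le M\eps$ is small.
This proves the last statement of the theorem.
\end{proof}

\begin{remark}\label{rmk:first}
For the first-order model~\eqref{eq:first} we have $h=0$ and $r_j=0$, so we can take $W=0$, and $\dot V=-\frac12|\dot u|^2$ exactly.
The same proof shows that the lags of every solution converge, for every smooth~$H$ and every delay.
The restriction on~$\tau$ thus comes entirely from the higher-order terms.
\end{remark}

\section{Computing the critical delay for Stuart--Landau oscillators}\label{sec:sl}

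In this section we prove Theorem~\ref{thm:sl}.
After complex conjugation if necessary, we may assume $\omega>0$.
The limit cycle is $\Gamma(\phi)=Re^{i\phi}$ with $R=\sqrt{-\alpha/\gamma}$, and its basin is $\C\setminus\{0\}$.
We write $c=\delta/\gamma$ for the shear, and
\[
\sS(a)=\sin(a+\rho-\arctan c),\qquad\sC(a)=\cos(a+\rho-\arctan c).
\]

\begin{lemma}[Second-order frequency]\label{lem:slH}
Up to a constant, $H=\sqrt{1+c^2}\,\sS$. Up to a function of $a$ alone,
\[
H^{(2)}(a,b)=\frac1{2\alpha}\big(\sS(a)+c\,\sC(a)\big)\big(\sC(b)-c\,\sS(b)\big).
\]
\end{lemma}

In particular, Hypothesis~\ref{hyp:morse} holds.
At both critical points of~$H$ we have $\partial_bH^{(2)}(a,a)=-1/2\alpha$, whatever the values of $c$ and~$\rho$.
This number determines the critical delay.

\subsection{First and second order terms}

\begin{proof}[Proof of Lemma~\ref{lem:slH}]
The asymptotic phase is $\arg z-c\log(|z|/R)$.
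So $\dotp{Z,\Gamma\xi}=\im((1-ic)\xi)$ for $\xi\in\C$, and
\[
H(a)=\im\big((1-ic)e^{i\rho}(e^{ia}-1)\big).
\]
For constant~$\xi$, the operator $\omega\partial_\phi-F'(\Gamma)$ maps $\Gamma\xi$ to $2\alpha(1+ic)\Gamma\re\xi$.
Hence the normalized solution of~\eqref{eq:X1} is
\[
X^{(1)}(\phi,a)=\frac{1+ic}{2\alpha}\big(\cos(a+\rho)-\cos\rho\big)\Gamma(\phi).
\]
By~\eqref{eq:H2}, $H^{(2)}=\frac{1+c^2}{2\alpha}\sin(a+\rho)\cos(b+\rho)$ up to a function of~$a$.
The addition formulas give the stated expressions.
\end{proof}

\subsection{Phase locking below the critical delay}

\begin{proof}[Proof of Theorem~\ref{thm:sl}(i)]
We treat $m=1$ as the case $z_1=z_2$ of the pair, with equal initial phases, so that $u_1=u_2$.
Let $\eps^2\tau\le\sigma$ and $I(T)=\int_{3\tau}^T|\dot u|^2$.
Call a function of time \emph{negligible} if its integral over $[3\tau,T]$ has modulus at most $C\eps I(T)+C_*$ for all $T\ge3\tau$.
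Derivatives of bounded functions are negligible, and so is $\sum_jr_j\dot u_j$ by~\eqref{eq:y}.

For a one-form $\varpi=q_1(a,b)\,da+q_2(a,b)\,db$ on~$\T^2$, write
\[
[\varpi]=\sum_j\big(q_1(p_j)\dot u_j+q_2(p_j)\dot u_k^\tau\big).
\]
The energy identity shows that $\frac12|\dot u|^2+\eps^2[h\,da]$ is negligible.
We identify three more kinds of negligible terms, where $\|\varpi\|_{C^2}\le C$.

\medskip\noindent(a) \emph{If $\varpi$ is closed, then $\eps^2[\varpi]$ is negligible.}
Indeed, $\varpi$ is a sum of an exact form and constant multiples of $da$ and~$db$, and $u_1+u_2$ is bounded.

\medskip\noindent(b) \emph{The function $\eps^3[\varpi]$ is negligible.}
Replace $q_1(p_j)$ by $q_1(u_j,u_k)$ and $q_2(p_j)$ by $q_2(u_j^\tau,u_k^\tau)$.
This changes $[\varpi]$ by $O(\ell(|\dot u|+|\dot u^\tau|))$.
Next, shift time by~$\tau$ in the terms with~$q_2$, which changes the integral by at most~$C_*$.
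The new integrand is $\varpi_q(\dot u)$ with $q(a,b)=q_1(a,b)+q_2(b,a)$.
By Lemmas~\ref{lem:defect} and~\ref{lem:potential} it equals $\frac d{dt}W(u)+O(\ell|\dot u|)$.
So~\eqref{eq:ell} bounds the integral of $[\varpi]$ by $C\tau I(T)+C_*$, and $\eps^3\tau\le\sigma\eps$.

\medskip\noindent(c) \emph{The function $\eps^2[(\sS(a)-\sS(b))\varpi]$ is negligible.}
From~\eqref{eq:phase},
\[
\dot u_j=g(u_k^\tau,u_j^{2\tau})-g(u_j,u_k^\tau)+r_k^\tau-r_j=-\eps\Delta(p_j)+O(\eps^2\ell+|y|+|y^\tau|).
\]
By Proposition~\ref{prop:reduction}, the norm of $\eps\Delta(p_j)$ in $L^2(3\tau,T)$ is at most $CI(T)^{1/2}+C_*$.
Hence $\eps^2[\Delta\varpi]$ is negligible.
Since $\sqrt{1+c^2}(\sS(a)-\sS(b))-\Delta$ is $O(\eps)$ in~$C^2$, the claim follows from~(b).

\medskip
By~(b) we can replace $h$ by~$H^{(2)}$.
Write $\sS_a=\sS(a)$, and similarly for the other functions.
Modulo closed forms, Lemma~\ref{lem:slH} gives
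\[
2\alpha H^{(2)}da=-\sC_b\,d\sC_a+c\,\sS_b\,d\sC_a+c\,\sC_b\,d\sS_a-c^2\,\sS_b\,d\sS_a .
\]
The last three terms vanish modulo closed forms and multiples of $\sS_a-\sS_b$.
For the second and fourth terms, replace $\sS_b$ by~$\sS_a$.
For the third, use $\sC_b\,d\sS_a=d(\sC_b\sS_a)-\sS_a\,d\sC_b$ and replace $\sS_a$ by~$\sS_b$.
With $w_j=\sC(u_j)$, (a) and~(c) therefore give
\[
I(T)\le\frac{\eps^2}{\alpha}\int_{3\tau}^T\sum_jw_k^\tau\dot w_j\,dt+C\eps I(T)+C_* .
\]

Now $\sum_jw_k^\tau\dot w_j=\frac d{dt}(w_1w_2)-\sum_j\dot w_j\int_{t-\tau}^t\dot w_k$.
Let $v_j=\dot w_j\mathbf 1_{[3\tau,T]}$, so that $\|v_1\|_{L^2}^2+\|v_2\|_{L^2}^2\le I(T)$.
Up to an error $C_*$, the last integral equals
\[
-\sum_j\int_\R v_j\,(\mathbf 1_{[0,\tau]}*v_k)\,dt .
\]
By Young's inequality this is at most $\tau I(T)=\alpha\tau I(T)/\sigma_2$.
If $v_1=v_2$, then by Plancherel's theorem it equals
\[
-\frac1\pi\int_\R\frac{\sin\nu\tau}{\nu}\,|\hat v_1(\nu)|^2\,d\nu\le\frac{\alpha\tau}{\sigma_1}I(T).
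\]
In both cases $I(T)\le(\sigma/\sigma_m+C\eps)I(T)+C_*$.
So $\dot u\in L^2$ for small~$\eps$.

By Lemma~\ref{lem:limit} it remains to show that $\Eq$ yields finitely many orbits.
Rotational symmetry and the uniqueness in Lemma~\ref{lem:profile} give $X(\phi,a,b)=e^{i\phi}X(0,a,b)$.
So these orbits are rotating waves $z_j=\zeta_je^{i\Omega t}$, with $\zeta_j\ne0$ and $\Omega$ in a bounded interval.
Put $s_j=|\zeta_j|^2$ and
\[
N(s)=i\Omega-(\alpha+i\beta)-(\gamma+i\delta)s+\eps e^{i\rho}.
\]
Then $N(s_j)\zeta_j=\eps e^{i(\rho-\Omega\tau)}\zeta_k$. It follows that
\[
s_k=\Pi(s_j),\qquad N(s_1)N(s_2)=\eps^2e^{2i(\rho-\Omega\tau)},
\]
where $\Pi$ is the cubic polynomial given by $\Pi(s)=\eps^{-2}s|N(s)|^2$ for real~$s$.
Its coefficients are polynomials in~$\Omega$, and its leading coefficient is constant.
The product of $w-N(s)N(\Pi(s))$ over the nine roots of $\Pi(\Pi(s))=s$ is therefore a polynomial $\mathcal P(\Omega,w)$, monic in~$w$.
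The frequency of each of our waves is a zero of the entire function $\mathcal P(\Omega,\eps^2e^{2i(\rho-\Omega\tau)})$.
This function is not identically zero, because the highest power of the exponential dominates as $\Omega\to i\infty$.
So only finitely many frequencies occur.
Each allows at most nine pairs $(s_1,s_2)$, and these determine $\zeta_2/\zeta_1$.
\end{proof}

\subsection{Modulated waves above the critical delay}

\begin{proof}[Proof of Theorem~\ref{thm:sl}(ii)]
Consider
\[
\Sigma_m(\vartheta)=\frac{\alpha\vartheta}{\sin(2\pi/m-\vartheta)},
\]
for $\vartheta\in(\pi,2\pi)$ if $m=1$, and for $\vartheta\in(0,2\pi/m)$ if $m\ge2$.
This function takes every value greater than~$\sigma_m$.
Fix a compact subinterval $\mathcal I$ on which $\Sigma_m$ is not constant and $|\Sigma_m-\sigma|<\eta/2$.
For $\vartheta\in\mathcal I$ put $\kappa=\vartheta-2\pi/m$, so that $\sin\kappa<0$.

We look for solutions
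\[
z_j(t)=R\exp\big(i\Omega t+\zeta(\nu t-2\pi j/m)\big),
\]
where $\zeta:\T\to\C$ and $\im\zeta$ has mean zero.
Such a function solves~\eqref{eq:ring} if
\begin{equation}\label{eq:wave}
\nu\zeta'+i(\Omega-\omega)=\alpha(1+ic)(1-e^{2\re\zeta})+\eps e^{i\rho}\big(e^{ia+\zeta(\cdot-\kappa)-\zeta}-1\big)
\end{equation}
and
\begin{equation}\label{eq:close}
\nu\tau=\vartheta,\qquad a+\Omega\tau\in2\pi\Z .
\end{equation}
We first solve~\eqref{eq:wave}, which does not contain~$\tau$, and then choose $\vartheta$ and $\tau$ to satisfy~\eqref{eq:close}.

\medskip\noindent\textsc{Linearization.}
Equation~\eqref{eq:wave} has the constant real solution $\zeta=A_0(a)$ with
\[
e^{2A_0}=1+\frac\eps\alpha\big(\cos(a+\rho)-\cos\rho\big),\qquad\Omega=\omega+\eps H(a).
\]
Put $B=2\alpha e^{2A_0}$, $q_1+iq_2=\eps e^{i(a+\rho)}$ and $Y_l=e^{-il\kappa}-1$.
For $l\ne0$, the linearization acts on the $l$th Fourier coefficient of $(\re\zeta,\im\zeta)$ by
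\[
M_l=\begin{pmatrix}il\nu+B-Y_lq_1&Y_lq_2\\ cB-Y_lq_2&il\nu-Y_lq_1\end{pmatrix}.
\]
On the mean of $\re\zeta$ and the variation of~$\Omega$, it acts by the invertible map $(A,\hat\Omega)\mapsto B(1+ic)A+i\hat\Omega$.

Write $\nu=\eps^2\hat\nu$, and parametrize $a$ near a critical point of~$H$ by $H'(a)=\eps\mu$.
Since $q_1+cq_2=\eps H'(a)$, we get
\[
d_l:=\eps^{-2}\det M_l=B(il\hat\nu-\mu Y_l)+Y_l^2-2il\hat\nu q_1Y_l-\eps^2l^2\hat\nu^2 .
\]
At $\eps=0$ this becomes $2\alpha(il\hat\nu-\mu Y_l)+Y_l^2$.
If $Y_l\ne0$, then $i/Y_l=-\frac12\cot(l\kappa/2)-\frac i2$, and so at $\eps=0$
\begin{equation}\label{eq:imd}
\im(d_l/Y_l)=-\alpha l\hat\nu-\sin l\kappa .
\end{equation}
Taking real parts as well, we see that $d_1$ vanishes at
\[
\eps=0,\qquad\hat\nu=-\frac{\sin\kappa}{\alpha},\qquad\mu=\frac{\cos\kappa}{\alpha}.
\]
The derivatives $\partial_{\hat\nu}d_1=2\alpha i$ and $\partial_\mu d_1=-2\alpha Y_1$ are linearly independent over~$\R$.
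For small~$\eps$ there is thus a zero $(\hat\nu,\mu)$ of~$d_1$ within $O(\eps)$ of these values.
It depends continuously on $\vartheta\in\mathcal I$, and $\partial d_1/\partial(\nu,a):\R^2\to\C$ is invertible there.

At this zero, $d_l\ne0$ for all $|l|\ge2$.
For large~$|l|$, this holds uniformly in small~$\eps$ because $\im d_l=l\hat\nu(B-2q_1\re Y_l)+O(1)$.
For the finitely many other~$l$ it suffices to consider $\eps=0$.
If $Y_l=0$, then $d_l=2\alpha il\hat\nu\ne0$.
Otherwise, \eqref{eq:imd} equals $l\sin\kappa-\sin l\kappa$, which is nonzero because $|\sin l\kappa|<|l\sin\kappa|$.

\medskip\noindent\textsc{Bifurcation.}
Fix a small~$\eps>0$. We use the argument for Hopf bifurcation from~\cite{CR}.
Regard~\eqref{eq:wave} as an equation in $C^0(\T,\C)$ for $\zeta\in C^1(\T,\C)$ and~$\Omega$.
It is smooth in $(\zeta,\Omega,\nu,a)$, with derivatives continuous in~$\kappa$.
Since $\nu\ne0$, its linearization in $(\zeta,\Omega)$ is Fredholm of index zero.
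The kernel consists of modes $l=\pm1$ and has real dimension two.
Choose a nonzero element $\zeta_1$ of the kernel, continuously in~$\vartheta$.
Substitute
\[
\zeta=A_0(a)+s(\zeta_1+\tilde\zeta),\qquad\Omega=\omega+\eps H(a)+s\tilde\Omega,
\]
with $\tilde\zeta$ orthogonal to the kernel in~$L^2$, and divide the equation by~$s$.
At $s=0$, the derivative with respect to $(\tilde\zeta,\tilde\Omega,\nu,a)$ is an isomorphism.
Indeed, the variations of $(\nu,a)$ span the two-dimensional cokernel, because $\partial d_1/\partial(\nu,a)$ is invertible.
The implicit function theorem and the compactness of~$\mathcal I$ give solutions of~\eqref{eq:wave} for all small~$s$ and all $\vartheta\in\mathcal I$.
They depend continuously on $(s,\vartheta)$, and $\tilde\zeta\to0$ as $s\to0$.

Fix $s>0$ so small that $\zeta=O(\eps)$ in~$C^1$, $\Omega=\omega+O(\eps)$ and $\hat\nu=-\alpha^{-1}\sin\kappa+O(\eps)$ on~$\mathcal I$.
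Define $\tau=\vartheta/\nu$. Then
\[
\eps^2\tau=\Sigma_m(\vartheta)+O(\eps),\qquad a+\Omega\tau=\eps^{-2}\big(\omega\Sigma_m(\vartheta)+O(\eps)\big).
\]
For small $\eps$, the continuous function $a+\Omega\tau$ varies by more than $2\pi$ on~$\mathcal I$.
So~\eqref{eq:close} holds for some $\vartheta\in\mathcal I$, and we have a solution of~\eqref{eq:ring} with $|\eps^2\tau-\sigma|<\eta$.

\medskip\noindent\textsc{The solution does not lock.}
Near a critical point of~$H$ we have $q_2\ne0$.
The first row of $M_1$ then shows that $\re\zeta_1\ne0$.
So, for small~$s$, the function $\re\zeta$ has a nonzero first Fourier coefficient, and $|z_j|$ has minimal period $2\pi/\nu$, which is of order~$\eps^{-2}$.
The solution is periodic or quasi-periodic, so it belongs to its own limit set.
If it locked, it would itself be phase-locked.
Since $\frac d{dt}\arg z_j=\omega+O(\eps)$, it would then have a period close to $2\pi/\omega$, a contradiction.
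\end{proof}

\section{Multistability of delay-coupled oscillators}\label{sec:multi}

We return to the general pair~\eqref{eq:pair} and show that solutions have many possible limits.
The next proposition establishes the stability criterion $H'>0$ of~\cite{ES,AC} for the unreduced system, throughout the range of Theorem~\ref{thm:main} with $\tau\ge1$.

\begin{prop}\label{prop:multi}
Assume Hypotheses~\ref{hyp:cycle} and~\ref{hyp:morse}.
There is $C_1>0$ such that the following holds for $0<\eps<\eps_0$ and $1\le\tau\le\sigma_0\eps^{-2}$.
If $(a,b)\in\Eq$ and $H'(a),H'(b)\ge C_1\eps$, then $\mathcal O(a,b)$ is orbitally asymptotically stable.
There are at least
\[
\frac{\eps\tau}{2\pi}\int_0^{2\pi}|H'(a)|\,da-C
\]
asymptotically stable orbits that are in phase or in anti-phase.
\end{prop}

\begin{proof}
Let $u^*=(a,b)$ and $\Xi=(\Xi_1,\Xi_2)$.
For sufficiently small $w\in\R^2$,
\[
\Xi(u^*+w)=(w_1+w_2)(1,1)+2\eps\tau\big(H'(a)w_1,H'(b)w_2\big)+O(\eps^2\tau|w|).
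\]
By~\eqref{eq:gradP} we have $2\tau\nabla P=\Xi+O(\eps|\Xi|)$.
Using $\tau\ge1$, we obtain
\begin{align*}
2\tau\dotp{\nabla P(u^*+w),w}&\ge(w_1+w_2)^2-C\eps|w_1+w_2||w|+(2C_1-C)\eps^2\tau|w|^2\\
&\ge\eps^2\tau|w|^2
\end{align*}
if $C_1$ is large.
So $u^*$ is a strict local minimum of~$P$ and is isolated in~$\Eq$.

Take a solution that starts near $\mathcal O(u^*)$, and give it the initial phases of a nearby point of that orbit.
By continuous dependence, $D(3\tau)$, $|u(3\tau)-u^*|$ and $|V(3\tau)-P(u^*)|$ are as small as we like.
Proposition~\ref{prop:lyap}, whose constants do not depend on the solution, gives
\[
P(u(t))\le V(t)\le V(3\tau)+C_*D(3\tau)\qquad(t\ge3\tau).
\]
Hence $u(t)$ stays near~$u^*$, and $V(t)\ge P(u^*)$.
By~\eqref{eq:lyap}, the functions $\dot u$ and $y$ are small in~$L^2$.
Since $y$ is Lipschitz, it is uniformly small.
As in the proof of Lemma~\ref{lem:limit}, the solution stays near $\mathcal O(u^*)$ and converges to it.

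For the count, note that $(a,a+2\pi l)\in\Eq$ exactly when $a+\tau g(a,a)=-\pi l$.
By Lemma~\ref{lem:orbit} the orbit is in phase for even~$l$ and in anti-phase for odd~$l$.
The set $\{H'\ge C_1\eps\}\subset\T$ consists of a fixed number of intervals.
Over these, $a+\tau g(a,a)$ increases in total by $\frac{\eps\tau}2\int|H'|+O(1)$, which gives the stated number of solutions.
The corresponding orbits are distinct.
Within one interval, the frequency $g(a,a)$ is strictly increasing if $C_1$ is large.
Different intervals are a fixed distance apart, while an orbit determines its lag up to~$O(\eps)$.
\end{proof}

\section{Discussion and outlook}

Our results separate two effects of a long delay.
At $\tau\sim\eps^{-1}$, the delay begins to create many coexisting rhythms, so that a single equation for the phase difference no longer describes the pair.
The dynamics nevertheless remain convergent up to $\tau\sim\eps^{-2}$.
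By Remark~\ref{rmk:first}, the failure of convergence at this second scale is invisible to the first-order model.
It is caused by the dependence of $H^{(2)}(a,b)$ on~$b$: the waveform that an oscillator receives has been deformed by the earlier input to its partner.

Theorem~\ref{thm:sl} identifies the value of $\eps^2\tau$ below which locking is guaranteed for all delays.
It does not say that locking fails for every larger delay, and we have not determined the stability of the modulated waves.
For general oscillators we have not computed the optimal~$\sigma_0$.
It would be interesting to know when it is determined by $\partial_bH^{(2)}$ at the critical points of~$H$, as it is for Stuart--Landau oscillators, and whether typical solutions still lock beyond it.

The proof uses that each oscillator has a single input and that the two oscillators are identical.
The first property gives the energy identity.
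The second makes the potential single-valued, and some such condition is needed because detuned oscillators can drift.
Theorem~\ref{thm:sl}(ii) shows that Theorem~\ref{thm:main} does not extend as it stands to larger rings, although the energy identity does.
A natural next step is to find the additional nondegeneracy conditions under which rings lock globally.
Another is to treat oscillators with intrinsic delay, as proposed in~\cite{BRW}.
Steps~3 and~4 use only the phase equations and the estimates of Proposition~\ref{prop:reduction}, so the work there lies in Steps~1 and~2.

\end{document}
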